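\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\II}{\mathcal{I}}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

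\title[Minimal models of Enriques manifolds]{Minimal models of Enriques manifolds \\ and their homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birational irreducible holomorphic symplectic manifolds are diffeomorphic, by a theorem of Huybrechts. We show that this fails for Enriques manifolds: for every odd $n \geq 3$ there are two Enriques manifolds of dimension $2n$ which differ by a single flop and have non-isomorphic integral cohomology rings. We also prove two positive results, for arbitrary index and deformation type. Every minimal model of an Enriques manifold is smooth, which answers a question of Denisi, R\'ios Ortiz, Tsakanikas and Xie, and birational Enriques manifolds have diffeomorphic canonical circle bundles.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An Enriques manifold is the quotient of an irreducible holomorphic symplectic (IHS) manifold by a nontrivial finite group acting freely \cite{OS11a,BNWS11}. The group is necessarily cyclic, and its order is called the index. In dimension two these are the Enriques surfaces, each of which is the only minimal model in its birational class. In higher dimensions there are flops, and one would like to know how much a flop can change the manifold. For IHS manifolds the answer is given by the following results of Namikawa \cite[Corollary 1]{Nam06} and Huybrechts \cite[Theorem 4.6]{Huy99}, the first being combined with \cite{Kaw08}.

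\begin{thm}
\label{thm:IHS}
Every minimal model of a projective IHS manifold $X$ is an IHS manifold. It is deformation equivalent, and hence diffeomorphic, to $X$.
\end{thm}

Denisi, R\'ios Ortiz, Tsakanikas and Xie \cite{DRTX24} proved that the Minimal Model Program (MMP) terminates for every log canonical pair on an Enriques manifold. They asked whether its flops preserve smoothness \cite[Question 5.21]{DRTX24}, and they verified this for elementary Mukai flops. Earlier, Oguiso and Schr\"oer had raised the problem of deciding whether a Mukai flop can change the isomorphism class of an Enriques manifold \cite[Remark 4.3]{OS11b}.

In this paper we settle the analog of Theorem \ref{thm:IHS} for Enriques manifolds. Its first half remains true.

\begin{thm}
\label{thm:smoothness}
Every minimal model of an Enriques manifold is an Enriques manifold. In particular, every flop of an Enriques manifold is smooth.
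\end{thm}

Our main result is that its second half fails, already at the level of homotopy types.

\begin{thm}
\label{thm:main}
Let $n \geq 3$ be odd, let $S$ be the K3 cover of a very general Enriques surface, with covering involution $\iota$, and consider the Enriques manifold $Y = S^{[n]}/\langle \iota \rangle$. There is a flop $Y \dashrightarrow Y'$ to an Enriques manifold $Y'$ such that the graded rings $H^*(Y,\Z)$ and $H^*(Y',\Z)$ are not isomorphic.
\end{thm}

Thus $Y$ and $Y'$ are birational and have the same periods, but they are neither homotopy equivalent nor deformation equivalent. Our third result shows what does survive of Huybrechts' theorem. It implies that rational cohomology rings can never detect such an example.

\begin{thm}
\label{thm:circle}
Let $Y = X/G$ and $Y' = X'/G$ be birational Enriques manifolds of index $d$, and let $g$ be a generator of $G$. The following statements hold:
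\begin{enumerate}[\normalfont (i)]
\item The total spaces of the unit circle bundles of $K_Y$ and $K_{Y'}$ are diffeomorphic.
\item There is a diffeomorphism $\Phi \colon X \to X'$ such that $\Phi \circ g$ is isotopic to $g \circ \Phi$.
\item The graded rings $H^*\big(Y,\Z[\tfrac1d]\big)$ and $H^*\big(Y',\Z[\tfrac1d]\big)$ are isomorphic.
\end{enumerate}
\end{thm}

Theorems \ref{thm:main} and \ref{thm:circle}(ii) have the following immediate consequence.

\begin{cor}
For every odd $n \geq 3$ the smooth manifold underlying $S^{[n]}$ carries two free involutions which are isotopic, but not conjugate by any homeomorphism. Each of them is holomorphic for some projective IHS structure.
\end{cor}

Let us outline the proof of Theorem \ref{thm:main}. The flop is the Mukai flop along the locus of subschemes of $S$ which lie on a fiber of an elliptic pencil. On $Y$ this locus is a $\P^{n-1}$-bundle over an Enriques surface. The symplectic form of $S^{[n]}$ descends to $Y$ only as a form with values in $K_Y$, so the normal bundle of the center differs from the usual one by a $2$-torsion line bundle. This twist leaves a trace in the cup product. Namely, let $\delta \in H^2(Y,\Z)$ be a class which lifts to half the Hilbert--Chow divisor. We show that $\delta^{2n-1}$ is divisible by $2$ on exactly one side of the flop. We also show that this divisibility can be read off from the abstract ring $H^*(Y,\Z)$.

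\medskip

We next comment on related work. Macr\`i and Mongardi \cite[Lemma 3.4]{MM26} proved that a free action of prime order on $X$ remains free on every birational IHS model, provided that $\mathrm{NS}(X) = H^2(X,\Z)^G$. Our proof of Theorem \ref{thm:smoothness} obtains freeness from Takayama's theorem \cite{Tak03}, as theirs does. They also showed that the moduli space of Enriques manifolds of $\mathrm{K3}^{[n]}$-type is disconnected. The role of chambers in the deformation theory of non-symplectic involutions goes back to Joumaah \cite{Jou16}. The proof of Theorem \ref{thm:circle} is an equivariant version of the method of Huybrechts \cite{Huy97,Huy99}. Mukai flops with twisted normal bundle appear in the work of Lee, Lin and Wang \cite{LLW10}. Finally, we use the computation of the Brauer group of $S^{[n]}/\langle\iota\rangle$ by Frassineti, Rizzo, Tufo and Verni \cite{FRTV26}.

Our results concern the varieties which the MMP produces. We prove no new case of the termination of flips conjecture, and we do not determine how many homotopy types occur in a given birational class.

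\medskip

\textbf{Organization of the paper}:
Section \ref{section:preliminaries} collects the results that we quote. In Section \ref{section:minimal_models} we prove Theorems \ref{thm:smoothness} and \ref{thm:circle}. In Section \ref{section:Mukai} we compute the effect of a twisted Mukai flop on cup products and we construct the flop of Theorem \ref{thm:main}. That theorem is proved in Section \ref{section:topology}. The last two sections do not depend on Section \ref{section:minimal_models}.

\section{Preliminaries}
\label{section:preliminaries}

We work over $\C$ and we follow \cite{KM98} for the language of birational geometry. A \emph{minimal model} of a projective variety is a birational projective variety which is $\Q$-factorial and terminal and has nef canonical divisor. A birational map between two minimal models is an isomorphism in codimension one \cite[Corollary 3.54]{KM98}. If $V$ has klt singularities, then a resolution $W \to V$ induces an isomorphism $\pi_1(W) \simeq \pi_1(V)$ \cite[Theorem 1.1]{Tak03}.

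Projective bundles parametrize lines. An integral cohomology class and its reduction modulo $2$ are denoted by the same symbol. Recall that the reduction vanishes if and only if the class is divisible by $2$.

\subsection{IHS manifolds}

Let $X$ be an IHS manifold of dimension $2n$ with symplectic form $\sigma$. We write $q$ for the Beauville--Bogomolov--Fujiki form and for the associated bilinear form, and we use it to identify $H_2(X,\Q)$ with $H^2(X,\Q)$. We denote by $\mathcal{C}_X \subset H^{1,1}(X,\R)$ the positive cone.

\begin{prop}
\label{prop:IHS_facts}
The following statements hold:
\begin{enumerate}[\normalfont (i)]
\item A birational map between projective IHS manifolds induces a Hodge isometry of their second cohomology groups. For a line bundle $L$, the number $\chi(X,L)$ depends only on $q(L)$ and on the deformation type of $X$.

\item If $\beta \in H^2(X,\C)$ satisfies $q(\beta) = 0$, then $\beta^{n+1} = 0$.

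\item A class in $\mathcal{C}_X$ which is positive on every rational curve is K\"ahler.

\item There is a set of rational $(1,1)$-classes on $X$, the MBM classes, such that the K\"ahler cone is a connected component of the complement in $\mathcal{C}_X$ of their orthogonal hyperplanes. This set is preserved by the isometries in {\normalfont (i)}.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) see \cite[Sections 1, 2 and 4]{Huy99}. Part (ii) is \cite[Proposition 24.1]{GHJ03} and part (iii) is \cite[Th\'eor\`eme 1.2]{Bou01}. The first assertion of (iv) is \cite[Theorem 1.19]{AV15}. The second one holds because MBM classes are defined there in terms of the K\"ahler cones of all birational IHS models and their monodromy translates.
\end{proof}

Let $S$ be a K3 surface, let $n \geq 2$, and set $\delta \coloneqq -c_1\big(\OO_S^{[n]}\big)$. By \cite{Bea83} and \cite[Section 23]{GHJ03} there is an orthogonal decomposition $H^2(S^{[n]},\Z) = H^2(S,\Z) \oplus \Z\delta$, and
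\begin{equation}
\label{eq:Fujiki}
q(\delta) = -2(n-1), \qquad \int_{S^{[n]}} \beta^{2n} = (2n-1)!! \, q(\beta)^n .
\end{equation}

\subsection{Enriques manifolds}
\label{subsection:Enriques}

Let $Y = X/G$ be an Enriques manifold of dimension $2n$ and index $d$. We recall the following facts from \cite[Section 2]{OS11a}. Both $X$ and $Y$ are projective, and $d$ divides $n+1$. A generator $g$ of $G$ satisfies $g^*\sigma = \zeta\sigma$ for a primitive $d$-th root of unity $\zeta$, so it acts on $\sigma^n$ by $\zeta^{-1}$. We have $h^{2,0}(Y) = 0$, and hence
\[
N^1(Y)_\R = H^2(Y,\R) = H^2(X,\R)^G .
\]
We set $\kappa \coloneqq c_1(K_Y)$. As $H^1(X,\Z) = H^3(G,\Z) = 0$, the Cartan--Leray spectral sequence gives an exact sequence
\begin{equation}
\label{eq:H2}
0 \longrightarrow (\Z/d\Z) \cdot \kappa \longrightarrow H^2(Y,\Z) \longrightarrow H^2(X,\Z)^G \longrightarrow 0 .
\end{equation}

Let now $T = S/\langle\iota\rangle$ be an Enriques surface. Then $H^2(S,\Z)^\iota \simeq U(2) \oplus E_8(-2)$, and this lattice equals $\Pic(S)$ if $T$ is very general. For odd $n$ the induced involution of $S^{[n]}$ is free \cite[Proposition 4.1]{OS11a}. The next result is \cite[Theorem 4.1]{FRTV26}; for $n = 1$ it is classical.

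\begin{prop}
\label{prop:Brauer}
If $n$ is odd and $Y = S^{[n]}/\langle\iota\rangle$, then
\[
\Br(Y) \simeq H^3(Y,\Z)_{\mathrm{tors}} \simeq \Z/2\Z .
\]
In particular, the image of $H^2(Y,\Z)$ in $H^2(Y,\F_2)$ has codimension one.
\end{prop}

\section{Minimal models of Enriques manifolds}
\label{section:minimal_models}

\subsection{Smoothness}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:smoothness}}]
Let $Y'$ be a minimal model of the Enriques manifold $Y = X/G$. By Takayama's theorem, applied to a common resolution, we have $\pi_1(Y') \simeq G$. Hence the universal covering $X'$ of $Y'$ is a terminal projective variety with a free $G$-action, and it is birational to $X$. We have to show that $X'$ is smooth.

Let $\nu \colon X'' \to X'$ be a small $\Q$-factorialization \cite[Corollary 1.4.3]{BCHM10}. Then $X''$ is a minimal model of $X$, so it is an IHS manifold by Theorem \ref{thm:IHS}. We identify $H^2(X'',\R)$ with $H^2(X,\R)$. Since $Y'$ is $\Q$-factorial and isomorphic to $Y$ in codimension one, pullback to $X''$ identifies $N^1(Y')_\R$ with $H^2(X,\R)^G$.

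The space $H^2(X,\R)^G$ contains an ample class of $X$. By Proposition \ref{prop:IHS_facts}(iv) it is therefore not contained in the orthogonal hyperplane of any MBM class. There are only countably many such hyperplanes, so we can choose a real class $h \in \Amp(Y')$ which lies on none of them. On $X''$ the class $h$ is nef and big, so it belongs to $\mathcal{C}_{X''}$ and to the closure of the K\"ahler cone. The union of the K\"ahler cone with $\{h\}$ is connected and avoids all the hyperplanes. Applying Proposition \ref{prop:IHS_facts}(iv) to $X''$, we infer that $h$ is K\"ahler.

As $h$ is pulled back from $X'$, the morphism $\nu$ contracts no curve, and thus it is an isomorphism. Hence $X'$ is an IHS manifold and $Y' = X'/G$ is an Enriques manifold. Finally, a flop of $Y$ is $\Q$-factorial and terminal with torsion canonical class, so it is a minimal model of $Y$.
\end{proof}

We obtain a more precise description of the varieties in \cite[Theorem 1.2]{DRTX24}.

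\begin{cor}
Let $(Y,B)$ be a log canonical pair such that $Y$ is an Enriques manifold. Then every variety appearing in a $(K_Y+B)$-MMP has a projective crepant resolution by an Enriques manifold.
\end{cor}

\begin{proof}
Such a variety has canonical singularities and numerically trivial canonical divisor \cite[Subsection 2.4]{DRTX24}. Its $\Q$-factorial terminalizations are thus minimal models of $Y$, and Theorem \ref{thm:smoothness} applies.
\end{proof}

\subsection{Equivariant deformations}

Birational IHS manifolds are the central fibers of two families which agree over the punctured disc. In view of Theorem \ref{thm:main}, we cannot expect $G$ to act fiberwise on such families. We let it rotate the disc instead.

\begin{prop}
\label{prop:families}
Let $Y = X/G$ and $Y' = X'/G$ be birational Enriques manifolds. There exist a disc $\Delta$, on which $g$ acts by multiplication by $\zeta^{\pm 1}$, and smooth proper $G$-equivariant families $\XX \to \Delta$ and $\XX' \to \Delta$ whose central fibers are the $G$-manifolds $X$ and $X'$, and which are $G$-equivariantly isomorphic over $\Delta \setminus \{0\}$.
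\end{prop}

\begin{proof}
The birational map lifts to a $G$-equivariant birational map $\varphi \colon X \dashrightarrow X'$. Let $H$ and $H'$ be the pullbacks to $X$ and $X'$ of ample line bundles on $Y$ and $Y'$. We also write $H'$ for the corresponding line bundle on $X$. If $Y$ has Picard number one, then $H'$ is ample on $X$, so $\varphi$ is an isomorphism and we may take $\XX = \XX' = X \times \Delta$. We assume from now on that the Picard number is at least two.

\medskip

\emph{Step 1}: We construct $\XX$.

Choose a very general class $\omega \in H^2(X,\R)^G$ subject to $q(\omega,H') = 0$. Then $\omega \neq 0$, and the only classes in $H^2(X,\Q)^G$ orthogonal to $\omega$ are the multiples of $H'$. Set
\[
\sigma_t \coloneqq \sigma + t\omega - \frac{t^2 q(\omega)}{2q(\sigma,\bar\sigma)} \, \bar\sigma .
\]
We have $q(\sigma_t) = 0$, $q(\sigma_t,H') = 0$ and $g^*\sigma_t = \zeta\sigma_{\zeta^{-1}t}$. The Kuranishi family of $X$ is universal, so $G$ acts on it. By the local Torelli theorem, the periods $[\sigma_t]$ define a $G$-stable disc $\Delta$ in its base, on which $g$ acts as required. Let $f \colon \XX \to \Delta$ be the induced family, with fibers $X_t$. For $\Delta$ small, $H'$ extends to a line bundle $\HH$ on $\XX$. Since $H^1(\XX,\OO_\XX) = 0$, we have $g^*\HH \simeq \HH$.

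\medskip

\emph{Step 2}: We show that $\HH|_{X_t}$ is ample for all but countably many $t \in \Delta$.

Let $h_t$ be the orthogonal projection of the class of $H$ to $H^{1,1}(X_t,\R)$. After shrinking $\Delta$, all the classes $h_t$ are K\"ahler. We have $q(H') > 0$ and $q(h_t,H') = q(H,H') > 0$, so $H' \in \mathcal{C}_{X_t}$.

For $t$ outside a countable set, every rational class orthogonal to $\sigma_t$ is orthogonal to $\omega$. Fix such a $t$ and let $c \in H^2(X,\Q)$ be the class of a curve in $X_t$. The $G$-average of $c$ is orthogonal to $\omega$, so it equals $aH'$ for some $a \in \Q$. As $H$ and $H'$ are $G$-invariant, we obtain
\[
0 < q(h_t,c) = q(H,c) = a \, q(H,H') \quad \text{and} \quad q(H',c) = a \, q(H') .
\]
Thus $q(H',c) > 0$, and the claim follows from Proposition \ref{prop:IHS_facts}(iii).

\medskip

\emph{Step 3}: We construct $\XX'$.

Let $j \geq 1$. The sheaf $f_*\HH^j$ is torsion-free, hence locally free, and its rank is $\chi(X,jH')$ by Step 2 and Kodaira vanishing. Its fiber at $0$ injects into $H^0(X,jH') = H^0(X',jH')$. The latter space has dimension $\chi(X',jH') = \chi(X,jH')$ by Theorem \ref{thm:IHS} and Proposition \ref{prop:IHS_facts}(i). Therefore,
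\begin{equation}
\label{eq:base_change}
f_*\HH^j \otimes \C(0) \simeq H^0(X',jH') \quad \text{for all } j \geq 1 .
\end{equation}
Choose $k \geq 1$ such that $kH'$ is very ample on $X'$, its section ring is generated in degree one, and $\HH^k$ is very ample on some fiber of $f$. The relative base locus of $\HH^k$ misses that fiber, so its image in $\Delta$ is discrete. After shrinking $\Delta$, the meromorphic map
\[
\Psi \colon \XX \dashrightarrow \P\big((f_*\HH^k)^\vee\big)
\]
is thus holomorphic over $\Delta \setminus \{0\}$. As $g^*\HH \simeq \HH$, the group $G$ acts on the target and $\Psi$ is equivariant. Let $\XX'$ be the closure of the image of $\Psi$.

By \eqref{eq:base_change} and Nakayama's lemma, the graded $\OO_{\Delta,0}$-algebra $\bigoplus_{j \geq 0} (f_*\HH^{jk})_0$ is generated in degree one. It is therefore the homogeneous coordinate ring of $\XX'$ over the germ $(\Delta,0)$. Hence $\XX' \to \Delta$ is flat with central fiber $X'$, and $\Psi$ restricts to $\varphi$ on $X$. After shrinking $\Delta$ again, all the fibers $X'_t$ are IHS manifolds.

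The map $\Psi$ is a local isomorphism at a general point of $X$. So for small $t \neq 0$ the Jacobian of the morphism $\Psi_t \colon X_t \to X'_t$ is not identically zero. Both canonical bundles are trivial, hence $\Psi_t$ is \'etale. Since $X'_t$ is simply connected, $\Psi_t$ is an isomorphism.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:circle}}]
Consider the families of Proposition \ref{prop:families}, and let $\xi = \zeta^{\pm1}$ be the scalar by which $g$ acts on $\Delta$. Radial parallel transport for $G$-invariant Ehresmann connections gives $G$-equivariant diffeomorphisms $\XX \simeq X \times \Delta$ and $\XX' \simeq X' \times \Delta$ over $\Delta$. Restricting to a circle $S^1 \subset \Delta$ centered at $0$, we obtain a smooth family of diffeomorphisms $\Phi_t \colon X \to X'$, $t \in S^1$, such that
\[
\Phi_{\xi t} \circ g = g \circ \Phi_t .
\]
This family induces a diffeomorphism $(X \times S^1)/G \simeq (X' \times S^1)/G$. Since $g$ acts on $\sigma^n$ by $\zeta^{-1}$, these are the unit circle bundles of $K_Y^{\pm 1}$ and $K_{Y'}^{\pm1}$. The circle bundles of a line bundle and of its dual have the same total space, which proves (i).

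Fix $t \in S^1$ and set $\Phi \coloneqq \Phi_t$. As $\Phi_{\xi t}$ is isotopic to $\Phi$, we obtain (ii). In particular, the ring isomorphism $\Phi^*$ is $G$-equivariant, and (iii) follows by taking invariants.
\end{proof}

\section{Mukai flops of Enriques manifolds}
\label{section:Mukai}

\subsection{The effect on cup products}
\label{subsection:cup}

Let $Y$ be an Enriques manifold of index two and dimension $2m+2$, where $m \geq 2$. Assume that $Y$ contains a projective bundle
\[
\pi \colon Q = \P(V) \to \Sigma ,
\]
where $V$ is a vector bundle of rank $m+1$ on a smooth projective surface $\Sigma$. The restriction of $K_Y$ to $Q$ is flat, so $\kappa|_Q = \pi^*\kappa_\Sigma$ for a class $\kappa_\Sigma \in H^2(\Sigma,\Z)$.

The symplectic form of the universal covering descends to a non-degenerate $2$-form on $Y$ with values in $K_Y$. It vanishes on $T_{Q/\Sigma} \otimes T_Q$, because neither $\Omega_{\P^m}$ nor $\Omega_{\P^m}^{\otimes 2}$ has nonzero sections. Comparing ranks, we obtain
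\[
N_{Q/Y} \simeq \Omega_{Q/\Sigma} \otimes K_Y|_Q .
\]
Let $p \colon \widehat{Y} \to Y$ be the blow-up of $Q$ and set $Q' \coloneqq \P(V^\vee)$. Denote by $h$ and $h'$ the hyperplane classes of $Q$ and $Q'$. As in \cite[Section 3]{Muk84}, the exceptional divisor $E = \P(\Omega_{Q/\Sigma})$ is the incidence divisor in $Q \times_\Sigma Q'$, which has class $h+h'$. At a flag $L \subset W \subset V_s$, consisting of a line and a hyperplane, the tautological line in $\Omega_{Q/\Sigma}$ is $\operatorname{Hom}(V_s/W,L)$. Hence
\begin{equation}
\label{eq:normal}
c_1\big(N_{E/\widehat{Y}}\big) = -h - h' + \kappa_\Sigma .
\end{equation}
By the Fujiki--Nakano criterion there is a second blow-down $p' \colon \widehat{Y} \to Y'$ to a compact complex manifold, which induces the projection $E \to Q'$. We call $Y'$ the \emph{Mukai flop} of $Y$ along $Q$.

Since $Q$ and $Q'$ have codimension $m \geq 2$, restriction to $Y \setminus Q = Y' \setminus Q'$ identifies the second cohomology groups of $Y$ and $Y'$, with any coefficients. We denote this identification by $\beta \mapsto \beta'$. Let $\ell$ be a line in a fiber of $\pi$. The class $p'^*\beta' - p^*\beta$ vanishes outside $E$, so it is a multiple of $[E]$. Evaluating it on a line in a fiber of $p'$, we find
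\begin{equation}
\label{eq:transform}
p'^*\beta' = p^*\beta + (\beta \cdot \ell) [E] .
\end{equation}

\begin{prop}
\label{prop:wall_crossing}
Let $\alpha,\delta \in H^2(Y,\F_2)$ satisfy $\alpha \cdot \ell = 0$ and $\delta \cdot \ell = 1$. Then
\[
\int_{Y'} \alpha' \, \delta'^{\,2m+1} - \int_Y \alpha \, \delta^{2m+1} = \int_Q \alpha \, \kappa \, \delta^m \quad \text{in } \F_2 .
\]
\end{prop}

\begin{proof}
All computations are modulo $2$, and we omit the pullback maps from $\Sigma$. By assumption there are classes $a,c \in H^2(\Sigma,\F_2)$ such that $\alpha|_Q = a$ and $\delta|_Q = h+c$. Consider the classes
\[
u \coloneqq h + c \quad \text{and} \quad u' \coloneqq h' + c + \kappa_\Sigma
\]
on $Q \times_\Sigma Q'$. By \eqref{eq:transform} we have $p'^*\alpha' = p^*\alpha$ and $p'^*\delta' = p^*\delta + [E]$. So by \eqref{eq:normal} the classes $p^*\delta$ and $p'^*\delta'$ restrict on $E$ to $u$ and $u'$, respectively. Moreover, the class of $E$ in $Q \times_\Sigma Q'$ is $h + h' = u + u' + \kappa_\Sigma$. The left-hand side of the formula is therefore equal to
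\begin{align*}
\int_E a \sum_{i+j=2m} u^i u'^j
&= \int_{Q \times_\Sigma Q'} a \, (u + u' + \kappa_\Sigma) \sum_{i+j=2m} u^i u'^j \\
&= \int_{Q \times_\Sigma Q'} a \big( u^{2m+1} + u'^{\,2m+1} \big) + \int_{Q \times_\Sigma Q'} a \, \kappa_\Sigma \sum_{i+j=2m} u^i u'^j .
\end{align*}
The first integral in the last line vanishes, since $au^{2m+1}$ and $au'^{\,2m+1}$ are pulled back from the lower-dimensional manifolds $Q$ and $Q'$. In the second one we integrate over the fibers $\P^m \times \P^m$. Only the term $u^m u'^m$ contributes, and we obtain
\[
\int_\Sigma a \, \kappa_\Sigma = \int_Q \alpha \, \kappa \, \delta^m . \qedhere
\]
\end{proof}

\begin{rem}
Without the term $\kappa_\Sigma$ in \eqref{eq:normal} the same computation would give zero, as it must for IHS manifolds. The right-hand side also vanishes when $\alpha$ and $\delta$ lift to integral classes, because $\kappa$ is torsion. This is why the Brauer group of $Y$ enters the proof of Theorem \ref{thm:main}.
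\end{rem}

\subsection{The flop associated with an elliptic pencil}
\label{subsection:construction}

For the rest of the paper we fix an odd integer $n \geq 3$ and a very general Enriques surface $T = S/G$, where $G = \langle\iota\rangle$. We set
\[
X \coloneqq S^{[n]}, \qquad Y \coloneqq X/G, \qquad m \coloneqq n-1 .
\]
The lattice $\Pic(S) \simeq U(2) \oplus E_8(-2)$ represents $0$ but not $-2$. Hence $S$ has an elliptic fibration $e \colon S \to \P^1$, and all its fibers are integral. As $\iota$ acts trivially on $\Pic(S)$, it permutes these fibers. Consider the $G$-invariant subvariety
\[
P \coloneqq \Hilb^n(S/\P^1) \subset X
\]
of subschemes contained in a fiber of $e$, and set $Q \coloneqq P/G \subset Y$.

\begin{lem}
\label{lem:bundle}
We have $Q = \P(V)$ for a vector bundle $V$ of rank $n$ on an Enriques surface $\Sigma$.
\end{lem}

\begin{proof}
Let $J \to \P^1$ be the relative compactified Jacobian of $e$ in degree $-n$. The fibers of $e$ are integral Gorenstein curves of genus one. By \cite[Section 8]{AK80}, the Abel map $P \to J$, which sends a subscheme of a fiber to its ideal sheaf in that fiber, is thus an \'etale locally trivial $\P^{n-1}$-bundle, and $J$ is isomorphic to $S$ \'etale locally over $\P^1$. So $J$ is a smooth projective surface with Euler number $24$.

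As in Subsection \ref{subsection:cup}, the kernel of $\sigma|_P$ is $T_{P/J}$. Therefore $\sigma|_P$ descends to a nowhere vanishing $2$-form on $J$, and $J$ is a K3 surface. The group $G$ acts on $J$. This action is free, since $G$ acts freely on $P$ and every automorphism of $\P^{n-1}$ has a fixed point. Hence $\Sigma \coloneqq J/G$ is an Enriques surface and $Q \to \Sigma$ is a $\P^{n-1}$-bundle. Its class in $\Br(\Sigma) \simeq \Z/2\Z$ is killed by the odd integer $n$, so it vanishes.
\end{proof}

\begin{prop}
\label{prop:projective}
The Mukai flop $Y'$ of $Y$ along $Q$ is an Enriques manifold, and $Y \dashrightarrow Y'$ is the flop of a small extremal contraction. Moreover, $\delta \cdot \ell = n$ for a line $\ell$ in a fiber of $P \to J$.
\end{prop}

\begin{proof}
Let $\bar{e} \colon X \to \Sym^n(\P^1)$ be the morphism induced by $e$, and let $F$ be a smooth fiber of $e$. Let $C$ be the normalization of an irreducible curve in a fiber of $\bar e$, and let $\ZZ_C \subset C \times S$ be the corresponding family. The push-forward of $[\ZZ_C]$ to $S$ is a sum of fibers of $e$. Denote their number, counted with multiplicity, by $a(C) \geq 0$, and set $b(C) \coloneqq \delta \cdot C$. By Riemann--Roch,
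\[
b(C) = n\chi(\OO_C) - \chi(\OO_{\ZZ_C}) .
\]
A base point free pencil of degree $n$ on $F$ gives a line $\ell$ with $\ZZ_\ell \simeq F$, and so $(a,b) = (1,n)$. This proves the last assertion. For the curve $C_0 = \{ s + Z_0 \mid s \in F \}$, where $Z_0$ is a reduced divisor of degree $n-1$ on $F$, we find $(a,b) = (1,n-1)$.

\medskip

\emph{Step 1}: We show that $b(C) \leq (n-1) \, a(C)$ if $C$ does not map into $P$.

Let $Z \notin P$ be a subscheme parametrized by $C$, and let $F_1,\dots,F_r$ be the fibers of $e$ which meet $Z$. Every subscheme parametrized by $C$ is supported on these fibers. Let $U \subset \P^1$ be a disjoint union of small discs around their images.

Each scheme $Z \cap F_i$ has length at most $n-1$. A torsion-free sheaf of rank one and non-negative degree on $F_i$ has $H^1 = 0$ unless it is trivial. Since $e$ has a local section through every smooth point of $F_i$, we can thus find a line bundle $N$ on $e^{-1}(U)$, of degree $n-1$ on the fibers, such that
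\[
H^1\big(F_i, N \otimes \II_{Z \cap F_i / F_i}\big) = 0 \quad \text{for all } i .
\]
The surjection $\II_Z|_{F_i} \to \II_{Z \cap F_i/F_i}$ has a kernel of finite length, and $R^1e_*$ commutes with base change because the fibers are curves. After shrinking $U$, we obtain $R^1e_*(N \otimes \II_Z) = 0$. Hence the restriction map
\[
H^0\big(e^{-1}(U),N\big) \to H^0(Z,N|_Z)
\]
is surjective. In other words, the push-forward to $C$ of $N|_{\ZZ_C}$ is a vector bundle which is globally generated at the point $Z$. Its degree, which equals $(n-1) \, a(C) - b(C)$, is therefore non-negative.

\medskip

\emph{Step 2}: We construct the contraction.

Choose an ample $\Q$-divisor $A$ on $S$ with $A \cdot F = n$. Regard it as a class on $X$ and set $D \coloneqq A - \delta$, so that $D \cdot C = n \, a(C) - b(C)$.

Assume that $C$ does not map into $P$. If $a(C) > 0$, then $D \cdot C > 0$ by Step 1. If $a(C) = 0$, then $C$ is contracted by the Hilbert--Chow morphism, for which $-\delta$ is relatively ample, so again $D \cdot C > 0$.

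Since $D \cdot \ell = 0$, the class $D|_P$ is pulled back from $J$. The fibers of $J \to \P^1$ are integral and $D \cdot C_0 = 1$, so the corresponding class on $J$ is positive on them.

Thus $D$ is $\bar e$-nef, and among the curves in the fibers of $\bar{e}$ it vanishes exactly on those contracted by $P \to J$. It is also $\bar e$-big, as $\delta$ is numerically trivial and $A$ is ample on a general fiber of $\bar e$. By the relative base point free theorem \cite[Theorem 3.24]{KM98}, $D$ defines a birational morphism $X \to \overline{X}$ to a normal projective variety, whose nontrivial fibers are the fibers of $P \to J$. This morphism is $G$-equivariant, and it descends to a small extremal contraction $Y \to \overline{X}/G$.

\medskip

\emph{Step 3}: We conclude.

The map $\widehat{Y} \to \overline{X}/G$ factors through a morphism $Y' \to \overline{X}/G$, whose nontrivial fibers are the projective spaces in $Q' \to \Sigma$. Let $H$ be ample on $Y$. By \eqref{eq:transform}, the line bundle $-H'$ has degree $H \cdot \ell > 0$ on their lines. It is therefore relatively ample, and $Y'$ is projective.

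We have $\pi_1(Y') \simeq \pi_1(Y) = G$. The universal covering of $Y'$ is a projective manifold which is isomorphic to $X$ in codimension one, so it is an IHS manifold. Hence $Y'$ is an Enriques manifold.
\end{proof}

\section{Cohomology rings of birational Enriques manifolds}
\label{section:topology}

We keep the notation of Subsection \ref{subsection:construction}. Using \eqref{eq:H2}, we fix a class in $H^2(Y,\Z)$ which pulls back to $\delta \in H^2(X,\Z)$, and we call it $\delta$ as well. The only other choice is $\delta + \kappa$.

\subsection{A class with no integral lift}

The class $\kappa_T \coloneqq c_1(K_T)$ generates the torsion subgroup $\Z/2\Z$ of $H^2(T,\Z)$, so it is nonzero modulo $2$. By Poincar\'e duality there is a class $\alpha_T \in H^2(T,\F_2)$ such that
\[
\int_T \alpha_T \, \kappa_T = 1 .
\]
The manifold $M \coloneqq (X \times S)/G$ has two projections $r_Y \colon M \to Y$ and $r_T \colon M \to T$, which are fiber bundles with fibers $S$ and $X$. We have $r_Y^*\kappa = r_T^*\kappa_T$, since both sides come from the double cover $X \times S \to M$.

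Let $\ZZ \subset X \times S$ be the universal subscheme and let $z \in H^4(M,\Z)$ be the class of $\ZZ/G$. For a point $s \in S$, set
\[
\alpha_0 \coloneqq (r_Y)_* \big( z \cdot r_T^*\alpha_T \big) \in H^2(Y,\F_2)
\quad \text{and} \quad
\eta \coloneqq [\ZZ]|_{X \times \{s\}} \in H^4(X,\Z) .
\]

\begin{lem}
\label{lem:transfer}
Let $W \subseteq X$ be a $G$-invariant smooth closed subvariety of dimension $w$. Let $\gamma \in H^{2w-4}(W/G,\Z)$ and let $\widetilde\gamma$ be its pullback to $W$. Then
\[
\int_{W/G} \alpha_0 \, \kappa \, \gamma \equiv \int_W \eta \, \widetilde\gamma \pmod 2 .
\]
\end{lem}

\begin{proof}
By base change and the projection formula for $r_Y$, the left-hand side equals
\[
\int_{(W \times S)/G} z \cdot r_Y^*\gamma \cdot r_T^*(\alpha_T \, \kappa_T) .
\]
The projection $(W \times S)/G \to T$ is a fiber bundle with fiber $W$, and the integral of $z \cdot r_Y^*\gamma$ over a fiber is $\int_W \eta \, \widetilde\gamma$. As $\int_T \alpha_T \kappa_T = 1$, the assertion follows.
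\end{proof}

We will apply Lemma \ref{lem:transfer} to $W = P$ and to $W = X$.

\begin{lem}
\label{lem:parity}
The following statements hold:
\begin{enumerate}[\normalfont (i)]
\item The integer $\int_P \eta \, \delta^{n-1}$ is odd.
\item The integer $\int_X \eta \, \delta^{2n-2}$ is even.
\end{enumerate}
\end{lem}

\begin{proof}~

\medskip

\noindent (i)
The restriction of $\ZZ$ to $P \times S$ is flat over $P$ and generically reduced. For general $s \in S$ the class $\eta|_P$ is therefore represented by the reduced subvariety $\{ Z \in P \mid s \in Z \}$. This is the divisor $s + F^{(n-1)}$ in the symmetric product $F^{(n)}$ of the smooth fiber $F$ through $s$. Denote its class in $F^{(n)}$ by $\xi$, and let $\theta$ be the class of a fiber of the $\P^{n-1}$-bundle $F^{(n)} \to \Pic^n(F)$. Then $\xi$ and $\theta$ form a basis of $H^2(F^{(n)},\Z)$, and
\[
\xi^n = 1, \qquad \xi^{n-1}\theta = 1, \qquad \theta^2 = 0 .
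\]
Since $\delta \cdot \ell = n$, we have $\delta|_{F^{(n)}} = n\xi + c\theta$ for some $c \in \Z$. Hence
\[
\int_P \eta \, \delta^{n-1} = \xi \, (n\xi + c\theta)^{n-1} = n^{n-1} + (n-1) \, n^{n-2} c ,
\]
which is odd because $n$ is odd.

\medskip

\noindent (ii)
Consider the polynomial $\beta \mapsto \int_X \eta \, \beta^{2n-2}$ on $H^2(X,\C)$. Each of its partial derivatives of order at most $n-3$ is the integral of a multiple of $\beta^{n+1}$. By Proposition \ref{prop:IHS_facts}(ii), these derivatives vanish on the irreducible quadric $\{q = 0\}$. So the polynomial is divisible by $q^{n-2}$.

Pick $\lambda \in H^2(S,\Z)$ with $q(\lambda) = 2$. By \eqref{eq:Fujiki} we have $q(\lambda + t\delta) = 2\big(1-(n-1)t^2\big)$, and thus
\[
\int_X \eta \, (\lambda + t\delta)^{2n-2} = \big( 1 - (n-1)t^2 \big)^{n-2} R(t)
\]
for a polynomial $R$ of degree at most two. The left-hand side lies in $\Z[t]$ and the first factor on the right is invertible in $\Z[[t]]$, so $R \in \Z[t]$. Comparing the coefficients of $t^{2n-2}$, we see that $\int_X \eta \, \delta^{2n-2}$ is divisible by $(n-1)^{n-2}$. This number is even, as $n \geq 3$ is odd.
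\end{proof}

\subsection{Divisibility on the two sides of the flop}

\begin{prop}
\label{prop:divisibility}
The following statements hold:
\begin{enumerate}[\normalfont (i)]
\item Exactly one of the classes $\delta^{2n-1} \in H^{4n-2}(Y,\Z)$ and $\delta'^{\,2n-1} \in H^{4n-2}(Y',\Z)$ is divisible by $2$.
\item On $Y$ we have $(\delta+\kappa)^{2n-1} \equiv \delta^{2n-1} \pmod 2$.
\end{enumerate}
\end{prop}

\begin{proof}
We use repeatedly that a product of integral classes which involves the torsion class $\kappa$ integrates to zero. By Lemmas \ref{lem:transfer} and \ref{lem:parity}(i) we have
\begin{equation}
\label{eq:nonzero}
\int_Q \alpha_0 \, \kappa \, \delta^{n-1} = 1 .
\end{equation}
In particular, $\alpha_0$ has no integral lift. By Proposition \ref{prop:Brauer}, the space $H^2(Y,\F_2)$ is thus spanned by $\alpha_0$ and the integral classes.

\medskip

\noindent (i)
For $\beta \in H^2(Y,\Z)$, polarizing \eqref{eq:Fujiki} gives
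\[
\int_Y \beta \, \delta^{2n-1} = \frac12 \, (2n-1)!! \; q(\beta,\delta) \, q(\delta)^{n-1} ,
\]
which is even because $4$ divides $q(\delta)$. The same formula holds on $Y'$ by Theorem \ref{thm:IHS} and Proposition \ref{prop:IHS_facts}(i).

Since $\delta \cdot \ell = n$ is odd, one of the two classes $\alpha_0$ and $\alpha_0 + \delta$ vanishes on $\ell$; call it $\alpha$. Together with the integral classes, $\alpha$ spans $H^2(Y,\F_2)$ and $\alpha'$ spans $H^2(Y',\F_2)$. By Poincar\'e duality, $\delta^{2n-1}$ is therefore divisible by $2$ if and only if $\int_Y \alpha \, \delta^{2n-1} = 0$, and similarly on $Y'$. On the other hand, Proposition \ref{prop:wall_crossing} and \eqref{eq:nonzero} yield
\[
\int_{Y'} \alpha' \, \delta'^{\,2n-1} - \int_Y \alpha \, \delta^{2n-1}
= \int_Q \alpha \, \kappa \, \delta^{n-1}
= \int_Q \alpha_0 \, \kappa \, \delta^{n-1} = 1 .
\]
This proves (i).

\medskip

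\noindent (ii)
We have $(\delta+\kappa)^{2n-1} - \delta^{2n-1} = \kappa\gamma$, where
\[
\gamma \coloneqq \sum_{i+j = 2n-2} (\delta+\kappa)^i \delta^j
\]
pulls back to $(2n-1)\delta^{2n-2}$ on $X$. The class $\kappa\gamma$ pairs to zero with all integral classes. It also pairs to zero with $\alpha_0$, by Lemmas \ref{lem:transfer} and \ref{lem:parity}(ii). Hence it vanishes modulo $2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $Y \dashrightarrow Y'$ be the flop of Proposition \ref{prop:projective}. Suppose that there is an isomorphism of graded rings
\[
\psi \colon H^*(Y',\Z) \to H^*(Y,\Z) .
\]
By \eqref{eq:H2}, the group $\Lambda \coloneqq H^2(Y,\Z)/\langle\kappa\rangle$ equals $H^2(S,\Z)^\iota \oplus \Z\delta$. Equipped with the form $\frac12 q$, it is the lattice
\[
U \oplus E_8(-1) \oplus \langle 1-n \rangle .
\]
The first two summands are unimodular and $n-1$ is even. Hence $\delta$ is the only nonzero element in the radical of the induced bilinear form on $\Lambda/2\Lambda$. The same is true for $\delta'$ in the corresponding lattice $\Lambda'$ of $Y'$.

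The isomorphism $\psi$ preserves integration up to a sign. By \eqref{eq:Fujiki}, which also holds on the universal covering of $Y'$, it preserves $q^n$ up to that sign. As $n$ is odd, the induced map $\Lambda' \to \Lambda$ preserves $\frac12 q$ up to sign, and so it identifies the two radicals. Consequently,
\[
\psi(\delta') \equiv \delta \quad \text{or} \quad \psi(\delta') \equiv \delta + \kappa \pmod{2H^2(Y,\Z)} .
\]
In both cases Proposition \ref{prop:divisibility}(ii) gives $\psi(\delta'^{\,2n-1}) \equiv \delta^{2n-1} \pmod 2$. Thus $\delta'^{\,2n-1}$ is divisible by $2$ if and only if $\delta^{2n-1}$ is. This contradicts Proposition \ref{prop:divisibility}(i).
\end{proof}

\end{document}
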